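\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,esint,enumitem,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setenumerate{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}.}
\calclayout

\begin{document}

\title[Even singular integrals and Sobolev regularity]
{Characterizations of the domains on which even singular integrals preserve Sobolev regularity}
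\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded chord-arc domain and let $1<p<\infty$. We prove that the second-order Riesz transforms (the Beurling transform if $n=2$) are bounded on $W^{1,p}(\Omega)$ if and only if the outward unit normal $\nu$ is a pointwise multiplier of $B^{1-1/p}_{p,p}(\pO)$. In that case every smooth even singular integral operator is bounded on $W^{1,p}(\Omega)$. We also prove that these transforms send $\one_\Omega$ into $W^{s,p}(\Omega)$, $1/p<s\le1$, exactly when $\nu\in B^{s-1/p}_{p,p}(\pO)$. Necessity was known, by a theorem of Tolsa, for planar Lipschitz domains with small Lipschitz constant. The proofs combine the cancellation of divergence-free kernels with a linear estimate which recovers $\nu$ from one side of the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}\label{sec:intro}

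This paper determines the chord-arc domains on which the Beurling transform, and its counterparts in higher dimensions, preserve first-order Sobolev regularity. Let $n\ge2$. By an \emph{even singular integral operator} we mean a Fourier multiplier $T$ in $\R^n$ whose symbol $m\in\mathscr{C}^\infty(\R^n\setminus\{0\})$ is even and homogeneous of degree $0$. Given a bounded domain $\Omega\subset\R^n$, set
\begin{equation}
T_\Omega f:=\big(T(f\one_\Omega)\big)\big|_\Omega .
\end{equation}
This operator is always bounded on $L^p(\Omega)$ for $1<p<\infty$. Its behavior on $W^{1,p}(\Omega)$ depends on $\pO$, because $f\one_\Omega$ jumps there.

The basic examples are the second-order Riesz transforms $R_jR_k$, with symbols $-\xi_j\xi_k/|\xi|^2$. If $N$ is the Newtonian potential of $\one_\Omega$, normalized by $\Delta N=\one_\Omega$, then
\begin{equation}
(R_jR_k)_\Omega1=-\partial_j\partial_kN\quad\text{in }\Omega.
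\end{equation}
We write $\sigma:=\mathcal{H}^{n-1}\lfloor\pO$, and $\nu$ for the outward unit normal. The classes of domains and the function spaces used below are defined in \S\ref{sec:gmt} and \S\ref{sec:spaces}. Every bounded Lipschitz domain is a chord-arc domain.

\begin{theorem}\label{thm:A}
Let $\Omega\subset\R^n$ be a bounded chord-arc domain and let $1<p<\infty$. The following statements are equivalent.
\begin{enumerate}
\item The components of $\nu$ are pointwise multipliers of $B^{1-1/p}_{p,p}(\pO)$.
\item For every even singular integral operator $T$, the operator $T_\Omega$ is bounded on $W^{1,p}(\Omega)$.
\item For all $j,k\in\{1,\dots,n\}$, the operator $(R_jR_k)_\Omega$ is bounded on $W^{1,p}(\Omega)$.
\item There is $C<\infty$ such that
\begin{equation}\label{eq:carleson}
\int_\Omega|F|^p\,|\nabla^3N|^p\,dx\le C\|F\|^p_{W^{1,p}(\R^n)}\quad\text{for all }F\in W^{1,p}(\R^n).
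\end{equation}
\end{enumerate}
\end{theorem}

If $p>n$, then $B^{1-1/p}_{p,p}(\pO)$ is an algebra and (a) simply says that $\nu$ belongs to it. For the action on the constant function $1$ alone we have the following result.

\begin{theorem}\label{thm:B}
Let $\Omega\subset\R^n$ be a bounded chord-arc domain, let $1<p<\infty$, and let $1/p<s\le1$. The following statements are equivalent.
\begin{enumerate}
\item $\nu\in B^{s-1/p}_{p,p}(\pO)$.
\item $T_\Omega1\in W^{s,p}(\Omega)$ for every even singular integral operator $T$.
\item $(R_jR_k)_\Omega1\in W^{s,p}(\Omega)$ for all $j,k\in\{1,\dots,n\}$.
\end{enumerate}
Moreover, with constants depending only on $n,p,s$ and the chord-arc character,
\begin{equation}\label{eq:equiv}
[\nu]_{B^{s-1/p}_{p,p}(\pO)}\approx[\nabla^2N]_{W^{s,p}(\Omega)}+(\diam\Omega)^{n/p-s}.
\end{equation}
\end{theorem}

The last term in \eqref{eq:equiv} is needed, since $\nabla^2N$ is constant inside an ellipsoid.

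We now describe what was known. Mateu, Orobitg and Verdera \cite{MOV} proved that $T_\Omega$ is bounded on $\mathscr{C}^\alpha(\Omega)$ when $\Omega$ is of class $\mathscr{C}^{1,\alpha}$, and applied this to the Beltrami equation. Cruz, Mateu and Orobitg \cite{CMO} showed that, in such domains and for $p>n$, boundedness on $W^{1,p}(\Omega)$ is equivalent to $T_\Omega1\in W^{1,p}(\Omega)$. Prats and Tolsa \cite{PT} extended this to Lipschitz domains and found a Carleson-type criterion for $p\le n$. The equivalence of (c) and (d) in Theorem~\ref{thm:A} is, for Lipschitz domains, essentially theirs. See \cite{DGW} for further testing criteria.

These criteria are analytic, and the problem is to express them in terms of the boundary. For the Beurling transform $\mathcal{B}$ in planar Lipschitz domains, Cruz and Tolsa \cite{CT} proved that
\begin{equation}\label{eq:CT}
\nu\in B^{s-1/p}_{p,p}(\pO)\ \Longrightarrow\ \mathcal{B}_\Omega1\in W^{s,p}(\Omega),
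\end{equation}
and Prats \cite{P} treated higher smoothness. Tolsa \cite{T} obtained the converse under a flatness hypothesis:
\begin{equation}\label{eq:Tolsa}
\left.\begin{array}{r}
\Omega\subset\R^2\text{ has small Lipschitz constant}\\[2pt]
\text{and }\mathcal{B}_\Omega1\in W^{s,p}(\Omega)
\end{array}\right\}\Longrightarrow\ \nu\in B^{s-1/p}_{p,p}(\pO).
\end{equation}
To our knowledge it has remained open whether \eqref{eq:Tolsa} holds for arbitrary Lipschitz domains or in higher dimensions, and which geometric condition characterizes boundedness on $W^{1,p}(\Omega)$ when $p\le n$. Theorems~\ref{thm:A} and \ref{thm:B} answer these questions. Multiplier conditions such as the one in Theorem~\ref{thm:A}(a) are familiar from the work of Maz'ya and Shaposhnikova \cite{MS} on elliptic boundary problems.

When $sp>n$, the regularity theory for the obstacle problem \cite{CKS,ALS} offers a way to reach $\mathscr{C}^1$ boundaries, to which \eqref{eq:Tolsa} applies. This route is closed in general when $sp\le n$. For example, the normal of a cube lies in $B^{1-1/p}_{p,p}$ for every $p<2$. What is needed is an estimate that is linear in $\nabla^3N$ and tolerates infinitely many balls in which $\pO$ is far from flat.

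The same estimate characterizes Lyapunov domains, this time with no assumption on the measure of the boundary. Let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing and such that
\begin{equation}\label{eq:zyg}
\int_0^t\frac{\omega(r)}{r}\,dr+t\int_t^\infty\frac{\omega(r)}{r^2}\,dr\le C_\omega\,\omega(t)\quad\text{for }0<t\le\diam\Omega.
\end{equation}
Write $\mathscr{C}^\omega$ for the bounded functions whose modulus of continuity is at most a multiple of $\omega$. A $\mathscr{C}^{1,\omega}$-domain is locally the region on one side of the graph of a function with gradient in $\mathscr{C}^\omega$.

\begin{theorem}\label{thm:C}
Let $\Omega\subset\R^n$ be a bounded {\rm NTA} domain and let $\omega$ satisfy \eqref{eq:zyg}. The following statements are equivalent.
\begin{enumerate}
\item $\Omega$ is a $\mathscr{C}^{1,\omega}$-domain.
\item $T_\Omega1\in\mathscr{C}^\omega(\Omega)$ for every even singular integral operator $T$.
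\item $(R_jR_k)_\Omega1\in\mathscr{C}^\omega(\Omega)$ for all $j,k\in\{1,\dots,n\}$.
\end{enumerate}
\end{theorem}

Here the new implication is (c)$\Rightarrow$(a). For $\omega(t)=t^\alpha$, the implication (a)$\Rightarrow$(b) is in \cite{MOV}. If $p>n$, then $W^{1,p}(\Omega)\subset\mathscr{C}^{1-n/p}(\Omega)$. So Theorem~\ref{thm:C} shows that in this range an NTA domain satisfying Theorem~\ref{thm:A}(c) is automatically chord-arc.

Our starting point is the recent paper of Mar\'in, Martell, D.~Mitrea and M.~Mitrea \cite{MMMM}, which builds on \cite{MMV} and characterizes Lyapunov domains through the Riesz transforms of surface measure. We take two ideas from it.

The first is that a double layer operator with a divergence-free kernel acts trivially on constants, however rough the boundary is, so that it only detects oscillation. In \S\ref{sec:sio} we show that the gradient of any even singular integral is such an operator, up to a term that involves only the tilt of $\nu$. This is an analogue, for arbitrary smooth symbols, of the decomposition of polynomial kernels used in \cite{MMV,MMMM}, which goes back to Semmes.

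The second idea is to reconstruct $\nu$ from the transform of the constant function. In \cite{MMMM} this is done with the jump formulas or with the Cauchy--Clifford involution, both of which use the two sides of $\pO$. We have information only in $\Omega$. Our substitute is Theorem~\ref{thm:pointwise}, which is the main new step. It rests on the classification of global solutions of the obstacle problem by Caffarelli, Karp and Shahgholian \cite{CKS}, and on an improvement of flatness by compactness, in the tradition of De Giorgi. A superharmonic barrier allows us to run this scheme with errors that are merely integrable.

\begin{remark}
In the plane, the operators $R_jR_k$ are linear combinations of the identity, $\mathcal{B}$, and its complex conjugate. Thus item (c) of each theorem may be replaced by the corresponding statement for $\mathcal{B}_\Omega$ alone. A chord-arc curve is a Weil--Petersson curve exactly when its unit tangent lies in $B^{1/2}_{2,2}$ (see \cite{Bi}). Hence a planar chord-arc Jordan domain has a Weil--Petersson boundary if and only if $\int_\Omega|(\mathcal{B}_\Omega1)'|^2<\infty$.
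\end{remark}

\begin{example}
Some thickness of $\Omega$ must be assumed. Let $\Omega$ be the inside of the deltoid, whose exterior is the image of $\{|w|>1\}$ under $w\mapsto w+1/(2w^2)$. On $\pO$, the function $\bar\zeta$ agrees with a function holomorphic in the exterior with a double pole at infinity. So its Cauchy integral is a quadratic polynomial in $\Omega$, and $\mathcal{B}_\Omega1$, a multiple of the derivative of that integral, is affine. The boundary is Ahlfors regular, but $\nu$ jumps at the three cusps.
\end{example}

Sections~\ref{sec:gmt} and \ref{sec:spaces} collect geometric facts and inequalities. In \S\ref{sec:sio} we estimate singular integrals in terms of $\nu$, and in \S\ref{sec:normal} we estimate $\nu$ in terms of $N$. Theorems~\ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:proofBC}, and Theorem~\ref{thm:A} in \S\ref{sec:proofA}.

\section{Geometric measure theory}\label{sec:gmt}

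We write $\delta(x):=\dist(x,\pO)$, $\Delta(x,r):=\pO\cap\overline{B(x,r)}$ and $B_r:=B(0,r)$. The centered Hardy--Littlewood maximal operator in $\R^n$ is denoted by $\mathcal{M}$.

\begin{definition}
A bounded domain $\Omega\subset\R^n$ is an {\tt NTA domain} with constant $\varkappa\ge1$ if the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item Any $x,y\in\Omega$ are joined by a curve $\gamma:[0,L]\to\Omega$, parametrized by arc length, with $L\le\varkappa|x-y|$ and $\min\{\tau,L-\tau\}\le\varkappa\,\delta(\gamma(\tau))$ for all $\tau$. We call $\gamma$ a uniform curve.
\item For $x\in\pO$ and $0<r\le\diam\Omega$, each of the sets $B(x,r)\cap\Omega$ and $B(x,r)\setminus\overline\Omega$ contains a ball of radius $r/\varkappa$. We call these corkscrew balls.
\end{enumerate}
It is a {\tt chord-arc domain} if, in addition, $\sigma(\Delta(x,r))\approx r^{n-1}$ for all such $x$ and $r$.
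\end{definition}

By (ii), the boundary of an NTA domain is a Lebesgue null set and coincides with the measure theoretic boundary. If $\Omega$ is chord-arc it has finite perimeter, and for $F\in\mathscr{C}^\infty_c(\R^n)$
\begin{equation}\label{eq:gauss}
\nabla\one_\Omega=-\nu\,\sigma,\qquad \nabla(F\one_\Omega)=\one_\Omega\nabla F-F\nu\,\sigma.
\end{equation}
By De Giorgi's theorem (see \cite[Chapter 5]{EG}), for $\sigma$-a.e.\ $x\in\pO$,
\begin{equation}\label{eq:degiorgi}
r^{-1}(\Omega-x)\to\{y:y\cdot\nu(x)<0\}\quad\text{locally in measure as }r\to0^+.
\end{equation}

\begin{lemma}\label{lem:john}
Let $\Omega$ be an {\rm NTA} domain, $x\in\pO$, $0<r\le\diam\Omega$, and let $x_*$ be the center of a corkscrew ball in $B(x,r)\cap\Omega$. For every $y\in\overline\Omega\cap B(x,r)$ there is a $1$-Lipschitz curve $\gamma:[0,L]\to\overline\Omega$ from $y$ to $x_*$ such that $L\le2\varkappa r$, $\gamma((0,L])\subset\Omega$, and $\delta(\gamma(\tau))\ge\tau/(4\varkappa^3)$ for all $\tau$.
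\end{lemma}

\begin{proof}
For $y\in\Omega$ take a uniform curve. The bound on $\delta$ is clear for $\tau\le L/2$. For $\tau\ge L/2$, distinguish whether or not $L-\tau\le r/(2\varkappa)$. In both cases $\delta(\gamma(\tau))\ge r/(2\varkappa^2)\ge\tau/(4\varkappa^3)$. For $y\in\pO$, pass to the limit using the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Function spaces}\label{sec:spaces}

In this section $\Omega$ is a chord-arc domain with $\diam\Omega=1$, and
\begin{equation}
1<p<\infty,\qquad 1/p<s\le1,\qquad a:=s-1/p\in(0,1).
\end{equation}
The spaces $W^{s,p}(\Omega)$ and $B^a_{p,p}(\pO)$ consist of the $L^p$ functions for which the following seminorms are finite. We put $[u]_{W^{1,p}(\Omega)}:=\|\nabla u\|_{L^p(\Omega)}$ and
\begin{align}
[u]^p_{W^{s,p}(\Omega)}&:=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy\qquad(s<1),\\
[f]^p_{B^a_{p,p}(\pO)}&:=\int_{\pO}\int_{\pO}\frac{|f(x)-f(y)|^p}{|x-y|^{n-1+ap}}\,d\sigma(x)\,d\sigma(y).
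\end{align}
We abbreviate the last seminorm by $[f]_a$, and the norm of $L^p(\pO,\sigma)$ by $\|\cdot\|_p$. We use three classical theorems.

\begin{itemize}
\item (Jones \cite{J}) There is a bounded extension operator from $W^{1,p}(\Omega)$ to $W^{1,p}(\R^n)$.
\item (Jonsson--Wallin \cite{JW}) Restriction to $\pO$ extends from $\mathscr{C}^\infty_c(\R^n)$ to a bounded surjection $W^{1,p}(\R^n)\to B^{1-1/p}_{p,p}(\pO)$.
\item (Kinnunen \cite{K}) One has $\|\mathcal{M}F\|_{W^{1,p}(\R^n)}\le C\|F\|_{W^{1,p}(\R^n)}$.
\end{itemize}
By the second of these and density, statement (a) of Theorem~\ref{thm:A} is equivalent to
\begin{equation}\label{eq:mult}
[F\nu]_{1-1/p}\le C\|F\|_{W^{1,p}(\R^n)}\quad\text{for all }F\in\mathscr{C}^\infty_c(\R^n).
\end{equation}

For $j\ge0$ let $r_j:=2^{-j}$ and $\Omega_j:=\{x\in\Omega:r_{j+1}<\delta(x)\le r_j\}$. For a sequence $(\phi_j)_{j\ge0}$ of functions on $\pO$ put
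\begin{equation}
\tri{\phi_j}:=\Big(\sum_{j\ge0}r_j^{-ap}\|\phi_j\|_p^p\Big)^{1/p}.
\end{equation}
The letter $j$ inside $\tri{\cdot}$ is always the running index. Young's inequality for sequences gives, for $\alpha>a$,
\begin{equation}\label{eq:hardy}
\tri{\textstyle\sum_{i\ge j}\phi_i}+\tri{\textstyle\sum_{i\le j}(r_j/r_i)^\alpha\phi_i}\le C\tri{\phi_j}.
\end{equation}
By Fubini's theorem,
\begin{equation}\label{eq:osc}
[f]_a\approx\tri{O_jf},\quad\text{where}\quad O_jf(x):=\Big(\fint_{\Delta(x,r_j)}|f(y)-f(x)|^p\,d\sigma(y)\Big)^{1/p}.
\end{equation}
For $x\in\Omega$ let $\Delta_x:=\pO\cap B(x,3\delta(x))$, so that $\sigma(\Delta_x)\approx\delta(x)^{n-1}$, and define
\begin{equation}
\mathscr{P}f(x):=\fint_{\Delta_x}\int_{\pO}\frac{|f(y)-f(z)|}{|x-y|^n}\,d\sigma(y)\,d\sigma(z).
\end{equation}

\begin{lemma}\label{lem:poisson}
One has $\int_\Omega(\mathscr{P}f)^p\,\delta^{p-sp}\,dx\le C[f]_a^p$.
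\end{lemma}

\begin{proof}
If $x\in\Omega_j$, $z\in\Delta_x$ and $y\in\pO$, then $|x-y|\ge c(r_j+|y-z|)$. So the inner integral in $\mathscr{P}f(x)$ is at most $C\sum_{i\le j}r_i^{-1}O_if(z)$. By Jensen's inequality and Fubini's theorem,
\[
\int_{\Omega_j}(\mathscr{P}f)^p\delta^{p-sp}\,dx\le Cr_j^{1+p-sp}\Big\|\sum_{i\le j}r_i^{-1}O_if\Big\|_p^p=Cr_j^{-ap}\Big\|\sum_{i\le j}\frac{r_j}{r_i}\,O_if\Big\|_p^p .
\]
Sum in $j$, and use \eqref{eq:hardy} with $\alpha=1$ together with \eqref{eq:osc}.
\end{proof}

\begin{lemma}\label{lem:box}
Fix $C_0\ge1$. For $g\ge0$ on $\Omega$ and $x\in\pO$, let $I_jg(x):=r_j^{1-n}\int_{\Omega\cap B(x,C_0r_j)}g$. Then $\tri{I_jg}^p\le C\int_\Omega g^p\delta^{p-sp}\,dx$.
\end{lemma}

\begin{proof}
Only the layers $\Omega_i$ with $r_i\le2C_0r_j$ meet $B(x,C_0r_j)$, and Ahlfors regularity gives $|\Omega_i\cap B(x,C_0r_j)|\le Cr_ir_j^{n-1}$. By H\"older's inequality,
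\[
I_j(g\one_{\Omega_i})(x)^p\le Cr_i^{p-1}r_j^{1-n}\int_{\Omega_i\cap B(x,C_0r_j)}g^p .
\]
Integrating in $x$ gives $\|I_j(g\one_{\Omega_i})\|_p\le Cr_i^ac_i$, where $c_i:=r_i^{1-s}\|g\|_{L^p(\Omega_i)}$. Hence $r_j^{-a}\|I_jg\|_p\le C\sum_{r_i\le2C_0r_j}(r_i/r_j)^ac_i$. Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $s=1$ and $F\in\mathscr{C}^\infty_c(\R^n)$. For $x\in\pO$ set
\[
U_jF(x):=\Big(\fint_{B(x,4r_j)}|F(y)-F(x)|^p\,dy\Big)^{1/p}.
\]
Then $\tri{U_jF}\le C\|\nabla F\|_{L^p(\R^n)}$.
\end{lemma}

\begin{proof}
Choose $q\in[1,p)$ with $q\ge np/(n+p)$, and let $h:=(\mathcal{M}|\nabla F|^q)^{1/q}$. Then $\|h\|_{L^p(\R^n)}\le C\|\nabla F\|_{L^p(\R^n)}$. The Sobolev--Poincar\'e inequality and telescoping give
\[
U_jF\le C\sum_{i\ge j}r_ih_i,\qquad h_i(x):=\inf_{B(x,r_i)}h .
\]
Estimate $h_i(x)^p$ by the average of $h^p$ over the concentric half of a corkscrew ball in $B(x,r_i)$. This yields $\|h_i\|_p^p\le Cr_i^{-1}\int_{\{r_i/(2\varkappa)\le\delta\le r_i\}}h^p$. Therefore $\tri{r_jh_j}\le C\|h\|_{L^p(\R^n)}$, and \eqref{eq:hardy} applies.
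\end{proof}

\begin{lemma}\label{lem:frac}
Let $u$ be harmonic in $\Omega$. Then
\begin{equation}\label{eq:frac1}
\int_\Omega|\nabla u|^p\delta^{p-sp}\,dx\le C[u]^p_{W^{s,p}(\Omega)}.
\end{equation}
Conversely, if $u\in\mathscr{C}^1(\Omega)$ and $g(x):=\sup_{B(x,\delta(x)/2)}|\nabla u|$, then
\begin{equation}\label{eq:frac2}
[u]^p_{W^{s,p}(\Omega)}\le C\int_\Omega g^p\delta^{p-sp}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $s<1$. Inequality \eqref{eq:frac1} follows from the interior estimate $|\nabla u(x)|^p\le C\delta(x)^{-p}\fint_{B(x,\delta(x)/2)}|u-u(x)|^p$.

For \eqref{eq:frac2}, let $g_i$ be the restriction of $g$ to the union of $\Omega_i$ and the adjacent layers, extended by zero. Join $x,y\in\Omega$, with $r_{j+1}<|x-y|\le r_j$, by a uniform curve. On the half of the curve next to $x$, the points lying in $\Omega_i$ occupy length at most $\varkappa\min\{r_i,r_j\}$. At such a point $z$ we have $|z-x|\le\varkappa\delta(z)$, and $|\nabla u(z)|\le g_i$ on $B(z,\delta(z)/4)$. Hence $|\nabla u(z)|\le C\mathcal{M}g_i(x)$. It follows that
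\[
|u(x)-u(y)|\le C\big(\Gamma_j(x)+\Gamma_j(y)\big),\qquad\Gamma_j:=\sum_i\min\{r_i,r_j\}\,\mathcal{M}g_i .
\]
Consequently $[u]^p_{W^{s,p}(\Omega)}\le C\sum_jr_j^{-sp}\|\Gamma_j\|^p_{L^p(\R^n)}$. By the maximal theorem,
\[
r_j^{-s}\|\Gamma_j\|_{L^p(\R^n)}\le C\sum_i\min\big\{(r_i/r_j)^s,(r_j/r_i)^{1-s}\big\}\,r_i^{1-s}\|g_i\|_{L^p(\R^n)},
\]
and we conclude by Young's inequality.
\end{proof}

\section{Even singular integrals and generalized double layers}\label{sec:sio}

We use the following standard fact. A multiplier whose symbol is smooth off the origin and homogeneous of degree $0$ acts on a compactly supported measure, away from its support, by convolution with a smooth kernel homogeneous of degree $-n$. The size of that kernel on the unit sphere is controlled by finitely many derivatives of the symbol there.

Let $\Omega$ be a chord-arc domain, and let $T$ be an even singular integral operator with symbol $m$ and kernel $K$. Denote by $\mathbf{e}_1,\dots,\mathbf{e}_n$ the standard basis of $\R^n$. For $1\le k\le n$ and bounded $f$ on $\pO$, put
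\begin{equation}
\mathcal{K}_kf(x):=\int_{\pO}K(x-y)\,\nu_k(y)f(y)\,d\sigma(y),\qquad x\in\Omega .
\end{equation}
By \eqref{eq:gauss}, for $F\in\mathscr{C}^\infty_c(\R^n)$ we have
\begin{equation}\label{eq:commute}
\partial_kT_\Omega F=T_\Omega(\partial_kF)-\mathcal{K}_kF\quad\text{and}\quad\partial_kT_\Omega1=-\mathcal{K}_k1\quad\text{in }\Omega.
\end{equation}

\begin{lemma}\label{lem:divfree}
For every unit vector $e$ and every $k$ there is a smooth field $\vec h$ on $\R^n\setminus\{0\}$ with the following properties. One has $\vec h\cdot e=0$ and $|\vec h(x)|\le C|x|^{-n}$, with $C$ independent of $e$. The field $\vec\kappa:=K\mathbf{e}_k-\vec h$ is divergence-free, and
\begin{equation}\label{eq:T1}
\int_{\pO}\nu(y)\cdot\vec\kappa(x-y)\,d\sigma(y)=0\quad\text{for all }x\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_{n-1}$ be an orthonormal basis of $e^\perp$. On the unit sphere, the functions $\xi\cdot\epsilon_i$ vanish simultaneously only at $\pm e$, and they form local coordinates near these two points. Since $m$ is even, $m-m(e)$ vanishes at both points. Taylor's formula and a partition of unity give
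\[
m(\xi)-m(e)=\sum_i(\xi\cdot\epsilon_i)\,\mu_i(\xi)\quad\text{on the sphere},
\]
with $\mu_i$ smooth and with bounds uniform in $e$. Let $T_i$ be the multiplier whose symbol is homogeneous of degree $0$ and equals $\xi_k\mu_i(\xi)$ on the sphere, and let $K_i$ be its kernel. Then
\begin{equation}\label{eq:decomp}
T\partial_k-\sum_iT_i\,\partial_{\epsilon_i}=m(e)\,\partial_k .
\end{equation}
Set $\vec h:=\sum_iK_i\epsilon_i$. Applying \eqref{eq:decomp} to the Dirac mass shows that $\vec\kappa$ is divergence-free off the origin. Applying it to $\one_\Omega$ and using \eqref{eq:gauss} gives \eqref{eq:T1}.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $f$ be a bounded measurable function on $\pO$. For $x\in\Omega$ and $x'\in B(x,\delta(x)/2)$,
\begin{equation}
|\mathcal{K}_kf(x')|\le C\big(\mathscr{P}f(x)+\mathscr{P}(f\nu)(x)\big).
\end{equation}
In particular, $|\nabla T_\Omega1(x')|\le C\,\mathscr{P}\nu(x)$.
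\end{proposition}

\begin{proof}
Take $z\in\Delta_x$ at which $\nu$ exists, and apply Lemma~\ref{lem:divfree} with $e=\nu(z)$. By \eqref{eq:T1} and the identity $\vec h\cdot\nu(z)=0$,
\begin{align*}
\mathcal{K}_kf(x')={}&\int_{\pO}\nu(y)\cdot\vec\kappa(x'-y)\,\big(f(y)-f(z)\big)\,d\sigma(y)\\
&+\int_{\pO}\vec h(x'-y)\cdot\big(f(y)\nu(y)-f(z)\nu(z)\big)\,d\sigma(y).
\end{align*}
Both kernels are bounded by $C|x-y|^{-n}$. Now average over $z\in\Delta_x$.
\end{proof}

\section{Recovering the normal from one side}\label{sec:normal}

In this section $\Omega$ is only assumed to be an NTA domain. Constants depend on $n$ and $\varkappa$, and on the exponent $\alpha$ once it is introduced. Let $\mathscr{Q}$ be the set of real quadratic polynomials $P$ with $\Delta P=1$. For $P\in\mathscr{Q}$ put $v_P:=P-N$. Then $v_P\in\mathscr{C}^1(\R^n)$ and
\begin{equation}
\Delta v_P=\one_{\R^n\setminus\Omega}.
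\end{equation}
In particular, $\nabla v_P$ is harmonic off $\overline\Omega$. For a unit vector $e$, let $\Pi_e$ be the orthogonal projection onto $e^\perp$.

\begin{definition}
A pair $(P,G)$ is {\tt admissible} in a ball $B$ if $P\in\mathscr{Q}$, the function $G\ge0$ is superharmonic in $B$, and $|\nabla v_P|\le G$ on $\overline\Omega\cap B$. For $x\in\pO$ and $r>0$ define
\begin{align}
b(x,r)&:=\inf\Big\{\frac1r\fint_{B(x,r)}G:\ (P,G)\text{ admissible in }B(x,r)\Big\},\\
E(x,r)&:=\inf\Big\{\frac1r\fint_{B(x,r)}|\Pi_e\nabla v_P|:\ P\in\mathscr{Q},\ |e|=1\Big\}.
\end{align}
\end{definition}

The number $b$ measures how far $N$ is from a quadratic polynomial inside $\Omega$. The number $E$ involves both sides of the boundary. Both are invariant under similarities, and
\begin{equation}\label{eq:mono}
b(x,r)\le(R/r)^{n+1}b(x,R)\quad\text{for }r\le R.
\end{equation}

By Calder\'on--Zygmund theory, the BMO norm of $\nabla^2N$ is bounded by a dimensional constant. Given $B=B(x,r)$ and $P\in\mathscr{Q}$, the John--Nirenberg and Morrey inequalities therefore provide an affine map $A$, with $\nabla A=\fint_B\nabla^2v_P$, such that
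\begin{equation}\label{eq:bmo}
\sup_B|\nabla v_P-A|+r\Big(\fint_B|\nabla^2v_P-\nabla A|^{2n}\Big)^{1/(2n)}\le Cr .
\end{equation}
The matrix $\nabla A$ is symmetric and its trace lies in $[0,1]$. So $A$ differs by $O(r)$ on $B$ from the gradient of a harmonic quadratic polynomial. Subtracting that polynomial from $P$ shows that
\begin{equation}\label{eq:Ebdd}
E(x,r)\le C .
\end{equation}

The next lemma links $b$ to the hypotheses of our theorems. Its proof is the usual integral representation along curves.

\begin{lemma}\label{lem:barrier}
Let $C_0:=1+4\varkappa$. For $x\in\pO$ and $0<r\le\diam\Omega$,
\begin{align}
b(x,r)&\le Cr^{1-n}\int_{\Omega\cap B(x,C_0r)}|\nabla^3N|,\label{eq:b1}\\
b(x,r)&\le C\sup\big\{|\nabla^2N(y)-\nabla^2N(z)|:\ y,z\in\Omega\cap B(x,C_0r)\big\}.\label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
Let $x_*$ be as in Lemma~\ref{lem:john}, and let $P\in\mathscr{Q}$ be the second-order Taylor polynomial of $N$ at $x_*$. For $y\in\overline\Omega\cap B(x,r)$, take the curve $\gamma$ from that lemma. Since $\nabla v_P$ is continuous and vanishes at $x_*$,
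\[
|\nabla v_P(y)|\le\int_0^L|\nabla^2v_P(\gamma(\tau))|\,d\tau .
\]
Taking $G$ constant gives \eqref{eq:b2}.

For \eqref{eq:b1}, assume that its right side is finite. Since $\nabla^2v_P(x_*)=0$ as well, a second integration gives $|\nabla v_P(y)|\le\int_0^L\tau|\nabla^3N(\gamma(\tau))|\,d\tau$. The function $\nabla^3N$ is harmonic in the ball $B(\gamma(\tau),\tau/(4\varkappa^3))$, which lies in $\Omega\cap B(y,2\tau)$. By the mean value property and Fubini's theorem,
\[
|\nabla v_P(y)|\le G(y):=C\int_{\Omega\cap B(x,C_0r)}|\nabla^3N(z)|\Big(\int_{|y-z|/2}^{C_0r}\tau^{1-n}\,d\tau\Big)dz .
\]
As a function of $y\in B(x,r)$, the expression in parentheses is nonnegative and superharmonic, and its mean is at most $Cr^{2-n}$. So $(P,G)$ is admissible, and \eqref{eq:b1} follows.
\end{proof}

We shall use the following result of Caffarelli, Karp and Shahgholian \cite[Theorem~II]{CKS}; see also \cite[Chapter~5]{PSU}.

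\begin{theorem}\label{thm:CKS}
Let $U\subset\R^n$ be open, with $0\in\partial U$. Suppose that $v\in\mathscr{C}^1(\R^n)$ satisfies $\Delta v=\one_U$, $v=|\nabla v|=0$ off $U$, and $|v(y)|\le C(1+|y|)^2$. Suppose also that there is $c>0$ such that $B_R\setminus U$ contains a ball of radius $cR$ for all large $R$. Then $v(y)=\frac12(y\cdot e)_+^2$ for some unit vector $e$.
\end{theorem}

\begin{lemma}\label{lem:compact}
Let $\Omega^k$ be {\rm NTA} domains with constant $\varkappa$, with $0\in\pO^k$ and $\diam\Omega^k\ge k$. Let $(P_k,G_k)$ be admissible for $\Omega^k$ in $B_k$, with $\int_{B_k}G_k\to0$, and let $v_k$ be the corresponding function $v_{P_k}$. After passing to a subsequence and rotating,
\[
\nabla v_k(y)\to(y_n)_+\,\mathbf{e}_n\quad\text{locally uniformly in }\R^n .
\]
Moreover, each compact subset of $\{y_n<0\}$ lies in $\Omega^k$ for large $k$, and each compact subset of $\{y_n>0\}$ lies outside $\overline{\Omega^k}$ for large $k$.
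\end{lemma}

\begin{proof}
Normalize $v_k(0)=0$, and assume $\int_{B_k}G_k\le1$. For $1\le R\le k$, the integral of $|\nabla v_k|$ over a corkscrew ball in $B_R\cap\Omega^k$ is at most $1$. So the affine map in \eqref{eq:bmo} has mean modulus at most $CR$ on that ball, and hence is bounded by $CR$ on $B_R$. Thus $|\nabla v_k|\le CR$ on $B_R$, and $(v_k)$ is bounded in $W^{2,2n}_{\rm loc}$. Along a subsequence, $v_k\to v$ in $\mathscr{C}^1_{\rm loc}$, and $v$ has at most quadratic growth.

We may also assume that the functions $\dist(\cdot,\Omega^k)-\dist(\cdot,\R^n\setminus\Omega^k)$ converge locally uniformly to a function $d$. Put $U^\pm:=\{\pm d>0\}$ and $Z:=\{d=0\}$. Then $0\in Z$, and each point of $Z$ is a limit of points of $\pO^k$. Corkscrew balls pass to the limit, so every ball of radius $\rho$ centered on $Z$ contains a ball of radius $\rho/\varkappa$ in each of $U^+$ and $U^-$. Hence $Z=\partial U^+=\partial U^-$, and $Z$ has measure zero.

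Fix two points of $U^-$. For large $k$ they are joined by uniform curves in $\Omega^k$ whose lengths are bounded and whose distances to $\pO^k$ are bounded below. These curves subconverge to a curve in $U^-$. So $U^-$ is connected.

In the limit we have $\Delta v=\one_{U^+}$ and $\nabla v=0$ in $U^-$. Since $U^-$ is connected and $v(0)=0$, it follows that $v=|\nabla v|=0$ off $U^+$. By Theorem~\ref{thm:CKS}, after a rotation $v=\frac12(y_n)_+^2$. Then $U^\pm=\{\pm y_n>0\}$, and the lemma follows.
\end{proof}

The following decay estimate has no smallness hypothesis, and is linear in $b$.

\begin{proposition}\label{prop:decay}
For each $\alpha\in(0,1)$ there are $\theta\in\{2^{-3},2^{-4},\dots\}$, $\Lambda\ge1$ and $C<\infty$ such that
\begin{equation}\label{eq:decay}
E(x,\theta r)\le\theta^\alpha E(x,r)+C\,b(x,\Lambda r)
\end{equation}
whenever $x\in\pO$ and $\Lambda r\le\diam\Omega$.
\end{proposition}

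\begin{proof}
The value of $\theta$ is chosen at the end. In this proof $C$ depends only on $n$ and $\varkappa$. Suppose that, for every $k$, the estimate fails with $\Lambda=k$ and constant $k^{n+2}$ in some NTA domain $\Omega^k$ with constant $\varkappa$. After a similarity, $x=0$, $r=1$ and $\diam\Omega^k\ge k$. Let $\varepsilon_k>0$ be the value of $E(0,\theta)$ for $\Omega^k$. Then there are a pair $(P_k,G_k)$ admissible in $B_k$, a polynomial $P_k'\in\mathscr{Q}$, and a unit vector $e^k$ such that
\begin{equation}\label{eq:contra}
\int_{B_k}G_k\le\frac{C\varepsilon_k}{k},\qquad\fint_{B_1}|\Pi_{e^k}\nabla v_{P_k'}|\le\theta^{-\alpha}\varepsilon_k .
\end{equation}
By \eqref{eq:Ebdd}, Lemma~\ref{lem:compact} applies to $v_k:=v_{P_k}$. We pass to the subsequence and the coordinates that it provides. Testing the definition of $E(0,\theta)$ with $P_k$ and $\mathbf{e}_n$ shows that $\varepsilon_k\to0$.

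\step{Step 1: normalization} By \eqref{eq:contra}, the affine map $\Pi_{e^k}\nabla(P_k-P_k')$ has mean modulus at most $C\theta^{-\alpha}\varepsilon_k$ on a corkscrew ball in $B_1\cap\Omega^k$. Hence the same is true on $B_1$, and
\[
\int_{B_1}|\Pi_{e^k}\nabla v_k|\le C\theta^{-\alpha}\varepsilon_k .
\]
Since $\nabla v_k\to(y_n)_+\mathbf{e}_n$, the only possible limit points of $(e^k)$ are $\pm\mathbf{e}_n$. After changing signs and applying rotations that tend to the identity, we may assume $e^k=\mathbf{e}_n$. The conclusions of Lemma~\ref{lem:compact} remain valid. Put
\[
g_k:=\varepsilon_k^{-1}(\partial_1v_k,\dots,\partial_{n-1}v_k),\qquad\text{so that}\quad\int_{B_1}|g_k|\le C\theta^{-\alpha}.
\]

\step{Step 2: the barrier} The function $w_k:=(|g_k|-G_k/\varepsilon_k)_+$ is upper semicontinuous and nonnegative in $B_1$. It vanishes on $\overline{\Omega^k}\cap B_1$ by admissibility. It is subharmonic in $B_1\setminus\overline{\Omega^k}$, where $g_k$ is harmonic. Hence $w_k$ is subharmonic in all of $B_1$, and so $w_k\le C\theta^{-\alpha}$ in $B_{3/4}$.

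By Lemma~\ref{lem:compact}, there are $t_k\to0^+$ such that $w_k=0$ on $B_{3/4}\cap\{y_n\le-t_k\}$. Comparison with a harmonic function in the half-ball $B(-t_k\mathbf{e}_n,2/3)\cap\{y_n>-t_k\}$ now gives, for large $k$,
\begin{equation}\label{eq:gk}
|g_k(y)|\le C\theta^{-\alpha}(y_n+t_k)_++G_k(y)/\varepsilon_k\quad\text{in }B_{1/2}.
\end{equation}
The last term tends to $0$ in $L^1(B_1)$ by \eqref{eq:contra}.

\step{Step 3: the limit} Near any compact subset of $B_1\cap\{y_n>0\}$, the functions $g_k$ are eventually harmonic, and they are bounded in $L^1$. A subsequence therefore converges locally uniformly in $B_1\cap\{y_n>0\}$ to a harmonic function $g$. Extend $g$ by zero to $\{y_n\le0\}$. By \eqref{eq:gk}, $g_k\to g$ in $L^1(B_{1/2})$ and $|g|\le C\theta^{-\alpha}(y_n)_+$ in $B_{1/2}$. Odd reflection and Taylor's formula produce $\zeta\in\R^{n-1}$ such that
\begin{equation}\label{eq:taylor}
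|g(y)-(y_n)_+\zeta|\le C\theta^{-\alpha}|y|^2\quad\text{in }B_{1/4}.
\end{equation}

\step{Step 4: tilting} Let $\tilde e^k$ be the unit vector in the direction $(\varepsilon_k\zeta,1)$. For any $X=(X',X_n)\in\R^n$ we have $|\Pi_{\tilde e^k}X|\le|X'-\varepsilon_kX_n\zeta|$. Testing $E(0,\theta)$ with $P_k$ and $\tilde e^k$ gives
\[
\varepsilon_k\le\frac{\varepsilon_k}{\theta}\fint_{B_\theta}|g_k-(\partial_nv_k)\,\zeta| .
\]
Divide by $\varepsilon_k$ and let $k\to\infty$. Since $\partial_nv_k\to(y_n)_+$, estimate \eqref{eq:taylor} yields $1\le C\theta^{1-\alpha}$. This is false if $\theta$ is small enough.
\end{proof}

We now pass from $E$ to the normal. Fix a radial $\varphi\in\mathscr{C}^\infty_c(B_1)$ with $\int_{\R^{n-1}}\varphi(y',0)\,dy'=1$, and set
\begin{equation}
V(x,r):=r^{-n}\int_\Omega(\nabla\varphi)\Big(\frac{y-x}{r}\Big)dy,\qquad\nn(x,r):=\frac{V(x,r)}{|V(x,r)|},
\end{equation}
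with $\nn(x,r):=\mathbf{e}_n$ if $V(x,r)=0$. If $\Omega$ is replaced by a half-space with $x$ on its boundary, then $V(x,r)$ is the outward unit normal. So in a chord-arc domain, \eqref{eq:degiorgi} gives
\begin{equation}\label{eq:nlimit}
\nn(x,r)\to\nu(x)\quad\text{as }r\to0^+,\text{ for $\sigma$-a.e. }x\in\pO.
\end{equation}
Writing $\one_\Omega=1-\Delta v_P$ and integrating by parts, we find
\[
V(x,r)=r^{-n-1}\int\nabla v_P(y)\,(\Delta\varphi)\Big(\frac{y-x}r\Big)dy .
\]
Therefore, for all $P\in\mathscr{Q}$ and all unit vectors $e$,
\begin{equation}\label{eq:PiV}
|\Pi_eV(x,r)|\le\frac Cr\fint_{B(x,r)}|\Pi_e\nabla v_P| .
\end{equation}
We call $(x',r')$ a \emph{neighbor} of $(x,r)$ if $x'\in\Delta(x,r)$ and $r/2\le r'\le r$.

\begin{lemma}\label{lem:flat}
There are $\Lambda\ge1$ and $\eta>0$ with the following property. If $x\in\pO$, $\Lambda r\le\diam\Omega$ and $b(x,\Lambda r)\le\eta$, then there is a unit vector $e_0$ such that:
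\begin{enumerate}[label={\rm(\roman*)}]
\item $|V(x',r')-e_0|\le1/100$ for every neighbor $(x',r')$ of $(x,r)$;
\item a point $y\in B(x,2r)$ lies in $\Omega$ if $(y-x)\cdot e_0<-r/100$, and lies outside $\overline\Omega$ if $(y-x)\cdot e_0>r/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\Omega^k$ with $\Lambda=k$, $\eta=k^{-n-2}$, $x=0$ and $r=1$. Lemma~\ref{lem:compact} applies and gives (ii) with $e_0=\mathbf{e}_n$ for large $k$. It also shows that $\one_{\Omega^k}\to\one_{\{y_n<0\}}$ in $L^1_{\rm loc}$, and that the centers of neighbors approach the hyperplane $\{y_n=0\}$. This gives (i) for large $k$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:pointwise}
Let $\Omega$ be an {\rm NTA} domain with $\diam\Omega=1$, let $\alpha\in(0,1)$, and write $r_j=2^{-j}$. For $x\in\pO$ and $j\ge0$ set
\begin{equation}\label{eq:Theta}
\Theta_j(x):=r_j^\alpha+\sum_{i=0}^j\Big(\frac{r_j}{r_i}\Big)^\alpha\min\{1,b(x,r_i)\}.
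\end{equation}
Then for every neighbor $(x',r')$ of $(x,r_j)$,
\begin{equation}\label{eq:pointwise}
|\nn(x,r_j)-\nn(x',r')|\le C\,\Theta_j(x).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:mono}, we may use the same $\Lambda=2^\ell$, with $\ell\ge1$, in Proposition~\ref{prop:decay} and in Lemma~\ref{lem:flat}. By \eqref{eq:Ebdd}, we may replace $b$ by $\min\{1,b\}$ in \eqref{eq:decay}. Iterating that inequality, and using \eqref{eq:Ebdd} at the first few scales, gives
\begin{equation}\label{eq:Eiter}
E(x,r_j)\le C\,\Theta_j(x)\quad\text{for all }j\ge0.
\end{equation}

If $j<\ell$, or if $b(x,r_{j-\ell})>\eta$, then $\Theta_j(x)\ge c$ and \eqref{eq:pointwise} is trivial. Otherwise Lemma~\ref{lem:flat}(i) applies. The vectors $V(x,r_j)$ and $V(x',r')$ then have length at least $1/2$, and $|\nn(x,r_j)-\nn(x',r')|\le1/10$. Both $B(x,r_j)$ and $B(x',r')$ lie in $B(x,r_{j-1})$. So by \eqref{eq:PiV} and \eqref{eq:Eiter} there is a unit vector $e$ with
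\[
|\Pi_e\nn(x,r_j)|+|\Pi_e\nn(x',r')|\le C_1\Theta_j(x).
\]
We may assume $C_1\Theta_j(x)\le1/10$. Then each of the two unit vectors is within $2C_1\Theta_j(x)$ of $e$ or of $-e$. The sign is the same for both, because they are within $1/10$ of each other. This proves \eqref{eq:pointwise}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:B} and \ref{thm:C}}\label{sec:proofBC}

By dilation we assume from now on that $\diam\Omega=1$. We first sum \eqref{eq:pointwise} against a weight. The weight is needed for Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:lower}
Let $\Omega$, $s$, $p$, $a$ be as in \S\ref{sec:spaces}. Put $\beta_j:=\min\{1,I_j(|\nabla^3N|)\}$, where $I_j$ is as in Lemma~\ref{lem:box} with $C_0=1+4\varkappa$. Then for every $f\in B^a_{p,p}(\pO)$,
\begin{equation}
[f\nu]_a\le C\big(\|f\|_p+[f]_a+\tri{f\beta_j}\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\alpha\in(a,1)$. By \eqref{eq:b1},
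\[
\Theta_j\le C\Psi_j,\qquad\Psi_j:=r_j^\alpha+\sum_{i\le j}(r_j/r_i)^\alpha\beta_i .
\]
Theorem~\ref{thm:pointwise} and \eqref{eq:nlimit} give $|\nu(x)-\nn(x,r_j)|\le C\sum_{i\ge j}\Psi_i(x)$ for $\sigma$-a.e.\ $x$. For $y\in\Delta(x,r_j)$, write
\begin{align*}
f(x)\nu(x)-f(y)\nu(y)={}&f(x)\big(\nu(x)-\nn(x,r_j)\big)+f(x)\big(\nn(x,r_j)-\nn(y,r_j)\big)\\
&+\big(f(x)-f(y)\big)\nn(y,r_j)+f(y)\big(\nn(y,r_j)-\nu(y)\big).
\end{align*}
Using \eqref{eq:pointwise} once more, we see that the modulus of this expression is at most
\[
|f(x)-f(y)|+C\sum_{i\ge j}\big(|f(x)|\Psi_i(x)+|f(y)|\Psi_i(y)\big).
\]
By Fubini's theorem and Ahlfors regularity,
\[
\|O_j(f\nu)\|_p\le\|O_jf\|_p+C\Big\|\sum_{i\ge j}|f|\Psi_i\Big\|_p .
\]
Now \eqref{eq:osc} and \eqref{eq:hardy} give $[f\nu]_a\le C([f]_a+\tri{f\Psi_j})$. Since $\alpha>a$, another use of \eqref{eq:hardy} gives $\tri{f\Psi_j}\le C(\|f\|_p+\tri{f\beta_j})$.
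\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\

\step{Proof of $(a)\Rightarrow(b)$} We have $T_\Omega1\in L^p(\Omega)$. By Proposition~\ref{prop:upper}, \eqref{eq:frac2} and Lemma~\ref{lem:poisson},
\begin{equation}\label{eq:B1}
[T_\Omega1]^p_{W^{s,p}(\Omega)}\le C\int_\Omega(\mathscr{P}\nu)^p\delta^{p-sp}\,dx\le C[\nu]_a^p .
\end{equation}

\step{Proof of $(b)\Rightarrow(c)$} The operators $R_jR_k$ are even singular integral operators.

\step{Proof of $(c)\Rightarrow(a)$ and of \eqref{eq:equiv}} Apply Proposition~\ref{prop:lower} with $f=1$, then Lemma~\ref{lem:box}, and then \eqref{eq:frac1} to the harmonic function $\nabla^2N$. This gives
\begin{equation}\label{eq:B2}
[\nu]_a^p\le C\Big(1+\int_\Omega|\nabla^3N|^p\delta^{p-sp}\,dx\Big)\le C\big(1+[\nabla^2N]^p_{W^{s,p}(\Omega)}\big).
\end{equation}
Finally, $[\nu]_a\ge c$, because $|\nu|=1$ and $\int_{\pO}\nu\,d\sigma=0$. Together with \eqref{eq:B1} and \eqref{eq:B2}, this proves \eqref{eq:equiv}.
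\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first record a standard consequence of \eqref{eq:zyg}. Let $W(t):=\int_t^\infty\omega(r)r^{-2}\,dr$. For $t\le1$ we have $\omega(t)/t\le W(t)\le C_\omega\omega(t)/t$. Hence $tW'(t)\le-W(t)/C_\omega$ for a.e.\ $t\le1$, so $t^{1/C_\omega}W(t)$ is non-increasing there. With $\alpha_0:=1-1/C_\omega\in[0,1)$, this gives
\begin{equation}\label{eq:index}
\omega(t')\le C(t'/t)^{\alpha_0}\,\omega(t)\quad\text{for }0<t\le t'\le1 .
\end{equation}

\step{Proof of $(a)\Rightarrow(b)$} The domain is chord-arc and $\nu\in\mathscr{C}^\omega(\pO)$. Proposition~\ref{prop:upper} and \eqref{eq:zyg} give $|\nabla T_\Omega1|\le C\mathscr{P}\nu\le C\omega(\delta)/\delta$. Integrating along a uniform curve and using \eqref{eq:index}, we obtain
\[
|T_\Omega1(x)-T_\Omega1(y)|\le C\int_0^{|x-y|}\frac{\omega(t)}t\,dt\le C\omega(|x-y|).
\]

\step{Proof of $(b)\Rightarrow(c)$} This is immediate.

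\step{Proof of $(c)\Rightarrow(a)$} By \eqref{eq:b2} and \eqref{eq:index}, $b(x,r)\le C\omega(r)$. Take $\alpha\in(\alpha_0,1)$ in Theorem~\ref{thm:pointwise}. Then $\Theta_j\le C\omega(r_j)$ by \eqref{eq:index}, while $\sum_{i\ge j}\omega(r_i)\le C\omega(r_j)$ by \eqref{eq:zyg}. Hence $\nn(x):=\lim_{r\to0^+}\nn(x,r)$ exists at every $x\in\pO$, and
\begin{equation}\label{eq:nC}
|\nn(x,r)-\nn(x)|\le C\omega(r),\qquad|\nn(x)-\nn(y)|\le C\omega(|x-y|).
\end{equation}

Fix $x_0\in\pO$ and let $e:=\nn(x_0)$. Lemma~\ref{lem:flat} applies at every $x\in\pO$ for all small $r$, uniformly in $x$. If $x$ is close to $x_0$ and $r$ is small, then part (i) of that lemma and \eqref{eq:nC} show that its vector $e_0$ satisfies $|e_0-e|\le1/10$. Part (ii), used with $r=|x-y|$, then gives
\[
|(y-x)\cdot e|\le|y-x|/5\quad\text{for all }x,y\in\pO\text{ close to }x_0 .
\]
Next use part (ii) at $(x_0,\rho)$ with $\rho$ small. For $y'\perp e$ with $|y'|\le\rho$, it shows that $x_0+y'-\rho e\in\Omega$ and $x_0+y'+\rho e\notin\overline\Omega$. So the segment between these two points meets $\pO$, and by the last display it does so exactly once. Thus, near $x_0$, the domain is the region below the graph of a Lipschitz function $\psi$ on $e^\perp$.

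It follows that $\Omega$ is a Lipschitz domain. By \eqref{eq:nlimit}, $\nu=\nn$ almost everywhere. So $\nabla\psi=-\Pi_e\nn/(\nn\cdot e)$, evaluated on the graph, and this belongs to $\mathscr{C}^\omega$ by \eqref{eq:nC}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

Throughout this section $s=1$ and $a=1-1/p$. The letter $F$ denotes a function in $\mathscr{C}^\infty_c(\R^n)$, and $\|F\|:=\|F\|_{W^{1,p}(\R^n)}$. Recall that $T_\Omega$ is bounded on $L^p(\Omega)$. By \eqref{eq:commute}, Jones' extension theorem and density, $T_\Omega$ is bounded on $W^{1,p}(\Omega)$ if and only if
\begin{equation}\label{eq:reduce}
\|\mathcal{K}_kF\|_{L^p(\Omega)}\le C\|F\|\quad\text{for all }F\text{ and all }k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\

\step{Proof of $(a)\Rightarrow(b)$} By Proposition~\ref{prop:upper} and Lemma~\ref{lem:poisson},
\[
\|\mathcal{K}_kF\|_{L^p(\Omega)}\le C\big([F]_a+[F\nu]_a\big).
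\]
The trace theorem and \eqref{eq:mult} bound the right side by $C\|F\|$. So \eqref{eq:reduce} holds.

\step{Proof of $(b)\Rightarrow(c)$} This is immediate.

\step{Proof of $(c)\Rightarrow(d)$} Let $T=R_iR_j$, so that $\mathcal{K}_k1=\partial_i\partial_j\partial_kN$ in $\Omega$. For $x\in\Omega$ we have $\int_{\pO}|x-y|^{-n}\,d\sigma(y)\le C/\delta(x)$. Therefore
\begin{align*}
|F(x)\mathcal{K}_k1(x)-\mathcal{K}_kF(x)|&\le C\int_{\pO}\frac{|F(y)-F(x)|}{|x-y|^n}\,d\sigma(y)\\
&\le C\,\mathscr{P}F(x)+\frac{C}{\delta(x)}\fint_{\Delta_x}|F(z)-F(x)|\,d\sigma(z).
\end{align*}
By Lemma~\ref{lem:poisson} and the trace theorem, $\|\mathscr{P}F\|_{L^p(\Omega)}\le C\|F\|$. By Jensen's inequality and Fubini's theorem, the integral over the layer $\Omega_l$ of the $p$-th power of the last term is at most $Cr_l^{1-p}\|U_lF\|_p^p$. By Lemma~\ref{lem:trace}, these quantities sum to at most $C\|F\|^p$. Combined with \eqref{eq:reduce}, this proves \eqref{eq:carleson} for $F\in\mathscr{C}^\infty_c(\R^n)$. The general case follows by density and Fatou's lemma.

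\step{Proof of $(d)\Rightarrow(a)$} We verify \eqref{eq:mult}. By Proposition~\ref{prop:lower} and the trace theorem, it is enough to show that
\begin{equation}\label{eq:goal}
\tri{F\beta_j}\le C\|F\| .
\end{equation}
Let $x\in\pO$. For every $z\in B(x,C_0r_j)$ we have $\fint_{B(x,4r_j)}|F|\le C\mathcal{M}F(z)$. Using first $\beta_j\le1$ and then $\beta_j\le I_j(|\nabla^3N|)$, we obtain
\begin{align*}
|F(x)|\beta_j(x)&\le U_jF(x)+\beta_j(x)\fint_{B(x,4r_j)}|F|\\
&\le U_jF(x)+C\,I_j\big(\mathcal{M}F\cdot|\nabla^3N|\big)(x).
\end{align*}
Lemmas~\ref{lem:trace} and \ref{lem:box} now give
\[
\tri{F\beta_j}^p\le C\|F\|^p+C\int_\Omega(\mathcal{M}F)^p|\nabla^3N|^p\,dx .
\]
By \eqref{eq:carleson} applied to $\mathcal{M}F$, and by Kinnunen's theorem, the last integral is at most $C\|F\|^p$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:A}.
\end{proof}

\begin{thebibliography}{99}

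\bibitem{ALS} J.~Andersson, E.~Lindgren, and H.~Shahgholian, {\it Optimal regularity for the no-sign obstacle problem}, Comm. Pure Appl. Math., 66 (2013), 245--262.

\bibitem{Bi} C.J.~Bishop, {\it Weil--Petersson curves, $\beta$-numbers, and minimal surfaces}, Ann. of Math., 202 (2025).

\bibitem{CKS} L.A.~Caffarelli, L.~Karp, and H.~Shahgholian, {\it Regularity of a free boundary with application to the Pompeiu problem}, Ann. of Math., 151 (2000), 269--292.

\bibitem{CMO} V.~Cruz, J.~Mateu, and J.~Orobitg, {\it Beltrami equation with coefficient in Sobolev and Besov spaces}, Canad. J. Math., 65 (2013), 1217--1235.

\bibitem{CT} V.~Cruz and X.~Tolsa, {\it Smoothness of the Beurling transform in Lipschitz domains}, J. Funct. Anal., 262 (2012), 4423--4457.

\bibitem{DGW} F.~Di Plinio, A.W.~Green, and B.D.~Wick, {\it Wavelet resolution and Sobolev regularity of Calder\'on--Zygmund operators on domains}, preprint, 2023.

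\bibitem{EG} L.C.~Evans and R.F.~Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, FL, 1992.

\bibitem{J} P.W.~Jones, {\it Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math., 147 (1981), 71--88.

\bibitem{JW} A.~Jonsson and H.~Wallin, {\it Function Spaces on Subsets of $\R^n$}, Math. Rep., 2 (1984), no.~1.

\bibitem{K} J.~Kinnunen, {\it The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math., 100 (1997), 117--124.

\bibitem{MMMM} J.J.~Mar\'in, J.M.~Martell, D.~Mitrea, and M.~Mitrea, {\it Characterizations of Lyapunov domains in terms of Riesz transforms and the Plemelj--Privalov theorem}, arXiv:2604.19143, 2026.

\bibitem{MOV} J.~Mateu, J.~Orobitg, and J.~Verdera, {\it Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings}, J. Math. Pures Appl., 91 (2009), 402--431.

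\bibitem{MS} V.G.~Maz'ya and T.O.~Shaposhnikova, {\it Theory of Sobolev Multipliers}, Springer, Berlin, 2009.

\bibitem{MMV} D.~Mitrea, M.~Mitrea, and J.~Verdera, {\it Characterizing regularity of domains via the Riesz transforms on their boundaries}, Anal. PDE, 9 (2016), 955--1018.

\bibitem{PSU} A.~Petrosyan, H.~Shahgholian, and N.~Uraltseva, {\it Regularity of Free Boundaries in Obstacle-Type Problems}, Graduate Studies in Mathematics, Vol.~136, Amer. Math. Soc., Providence, RI, 2012.

\bibitem{P} M.~Prats, {\it Sobolev regularity of the Beurling transform on planar domains}, Publ. Mat., 61 (2017), 291--336.

\bibitem{PT} M.~Prats and X.~Tolsa, {\it A $T(P)$ theorem for Sobolev spaces on domains}, J. Funct. Anal., 268 (2015), 2946--2989.

\bibitem{T} X.~Tolsa, {\it Regularity of $C^1$ and Lipschitz domains in terms of the Beurling transform}, J. Math. Pures Appl., 100 (2013), 137--165.

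\end{thebibliography}
\end{document}
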